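\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The Rankin--Selberg problem without the delta method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that the second moment of the Hecke eigenvalues of a
  holomorphic or Maass cusp form for $\SL(2,\mathbb Z)$ has error term
  $O(X^{17/29+\varepsilon})$. This contains Huang's bound
  $O(X^{3/5-3/305+\varepsilon})$. The saving comes from the Voronoi formula with a
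  non-oscillating weight and Weil's bound for Kloosterman sums.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Huang \cite{Huang1,Huang2} was the first to go below the exponent $3/5$ in the
Rankin--Selberg problem. The purpose of this note is to prove the main theorem of
\cite{Huang2}, in a slightly stronger form, by a simpler argument.

Fix a Hecke cusp form $\phi$ for $\SL(2,\mathbb Z)$, holomorphic or Maass, with
normalized Hecke eigenvalues $\lambda_\phi(n)$, and put
\[
  \Delta_2(X,\phi):=\sum_{n\le X}\lambda_\phi(n)^2-\frac{L(1,\Sym^2\phi)}{\zeta(2)}\,X .
\]
The estimate
\begin{equation}\label{eqn:Delta}
  \Delta_2(X,\phi)\ll_{\phi,\delta}X^{3/5-\delta}
\end{equation}
with $\delta=0$ goes back to Rankin \cite{Rankin} and Selberg \cite{Selberg}.
It was proved for $\delta<1/560$ by Huang \cite{Huang1}, for $\delta<6/1085$ by Pal
\cite{Pal}, for $\delta<3/305$ by Huang \cite{Huang2}, and for $\delta<1/35$ by
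Dasgupta--Leung--Young \cite{DLY}. Huang's proofs rest on a bound for analytic twists of
$\GL(3)$ coefficients, and the other two on a bound for the second moment of a $\GL(3)$
$L$-function. In each case that bound is obtained from the delta method and stationary
phase. We use neither kind of bound.

\begin{theorem}\label{thm:RS}
  The estimate \eqref{eqn:Delta} holds for every $\delta<2/145=0.013793\ldots$.
  In particular, it holds for every $\delta<3/305=0.009836\ldots$.
\end{theorem}

The idea is as follows. Let $\mathscr S(\alpha)$ be a smooth sum of $\GL(3)$ coefficients
of length $N$, twisted by $e(-n\alpha)$. We have to beat Parseval's bound for $\mathscr S$
on a short interval near $0$. Near a fraction with denominator about $N^{1/2}$, the Voronoi
formula applies with a non-oscillating weight. If many such denominators share a large
factor, then the resulting Kloosterman sums are almost orthogonal, so $\mathscr S$ is large
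near only a few of the fractions. A variance computation shows that fractions of this kind
come close to almost every point of the interval.

The ingredients have precedents. Covering by overlapping arcs with an $L^2$ error is
Jutila's idea \cite{Jutila}, and Munshi \cite{Munshi} combined it with factorable moduli on
$\GL(3)$. The closest arguments are the subconvexity proofs of Holowinsky--Nelson \cite{HN}
and Lin \cite{Lin}, which apply Voronoi summation, Cauchy's inequality and Poisson summation
to fractions of the same shape as ours. What we add is to recast these steps as a large
value estimate in the manner of Hal\'asz and Montgomery (Proposition \ref{prop:large}), with
the fractions chosen anew for each size of $|\mathscr S|$. The reduction to an integral
first moment at the start of \S\ref{sec:proof} follows \cite[\S3.1]{Huang1}.

\begin{remark}
  Our exponent is weaker than that of \cite{DLY}; the gain is in the proof. We need no
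  delta symbol, no stationary phase expansion and no asymptotics for the Voronoi kernel.
  We also avoid the exponent pairs of \cite{Huang1}, the three ranges of bilinear sums in
  \cite{Huang2}, and the reciprocity, twisted Kloosterman sums and hybrid large sieve of
  \cite{DLY}.
\end{remark}

From now on $\Phi$ is either a Hecke--Maass cusp form for $\SL(3,\mathbb Z)$ or the lift
$\Sym^2\phi$, which is cuspidal by Gelbart--Jacquet \cite{GJ}. We denote its normalized
Fourier coefficients by $A(m,n)$ and write
$\zeta(s)L(s,\Phi)=\sum_{n\ge1}\lambda_{1\boxplus\Phi}(n)n^{-s}$. The second theorem of
\cite{Huang2} is contained in the following one.

\begin{theorem}\label{thm:1+3}
  Suppose that $\Phi=\Sym^2\phi$, or that $A(1,n)\ll n^{o(1)}$. Then for $X\ge1$,
  \[
    \sum_{n\le X}\lambda_{1\boxplus\Phi}(n)
    =L(1,\Phi)X+O_{\Phi,\varepsilon}(X^{17/29+\varepsilon}).
  \]
\end{theorem}

Theorem \ref{thm:RS} follows at once. Indeed, the identity
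\begin{equation}\label{eqn:factor}
  \zeta(s)L(s,\Sym^2\phi)=\zeta(2s)\sum_{n\ge1}\lambda_\phi(n)^2n^{-s}
\end{equation}
and Theorem \ref{thm:1+3} give
\[
  \sum_{n\le X}\lambda_\phi(n)^2
  =\sum_{d\le\sqrt X}\mu(d)\Big(L(1,\Sym^2\phi)\frac{X}{d^2}
  +O\big((X/d^2)^{17/29+\varepsilon}\big)\Big).
\]
Hence $\Delta_2(X,\phi)\ll X^{17/29+\varepsilon}$, and $17/29=3/5-2/145$.

\medskip
Section \ref{sec:preliminaries} lists the standard facts that we quote and bounds one
complete exponential sum. Section \ref{sec:proof} contains the proof of Theorem
\ref{thm:1+3}.

\medskip
\textbf{Notation.}
We write $e(x)=e^{2\pi ix}$, $\tau$ for the divisor function, and $|\Omega|$ for the measure
of $\Omega\subset\mathbb R$. The small number $\varepsilon>0$ may change from line to line,
and implied constants may depend on $\Phi$ and $\varepsilon$. We fix a smooth function
$\psi\ge0$ supported in $[0,1]$ with $\int\psi=1$. A smooth function $w$ is called
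\emph{admissible} if it is supported in $[1/2,2]$ and $w^{(j)}\ll_j1$ for all $j\ge0$.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Cusp forms and $L$-functions}

For the facts about $\Phi$ below, see \cite{GJ,Goldfeld,JS}. Rankin--Selberg theory and the
Hecke relation $A(n,d)=\sum_{k\mid(n,d)}\mu(k)A(n/k,1)A(1,d/k)$ give
\begin{equation}\label{eqn:RS3}
  \sum_{n\le x}|A(1,n)|^2\ll x^{1+\varepsilon},\qquad
  \sum_{n,d\le x}\frac{|A(n,d)|^2}{nd}\ll x^{\varepsilon}.
\end{equation}
The function $L(s,\Phi)=\sum_{n\ge1}A(1,n)n^{-s}$ is entire, has polynomial growth in
vertical strips, and satisfies
\[
  L(s,\Phi)=\gamma(s)L(1-s,\tilde\Phi),\qquad
  \gamma(s)=\prod_{j=1}^3\frac{\Gamma_{\mathbb R}(1-s+\overline{\mu_j})}
  {\Gamma_{\mathbb R}(s+\mu_j)} .
\]
Here $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, the dual $\tilde\Phi$ has coefficients
$\overline{A(m,n)}=A(n,m)$, each $\Re\mu_j>-1/2$, and $\mu_1+\mu_2+\mu_3$ is real.
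Similarly $\zeta(s)=\chi(s)\zeta(1-s)$, where
$\chi(s)^{-1}=2(2\pi)^{-s}\Gamma(s)\cos(\pi s/2)$.
Put $\gamma_2=\chi^2$ and $\gamma_3=\gamma$. Both have modulus $1$ on $\Re s=1/2$. By
Stirling's formula there are constants $\kappa_k$ of modulus $1$ such that
\begin{equation}\label{eqn:Stirling}
  \gamma_k(\sigma+it)=\kappa_k\Big(\frac t{2\pi}\Big)^{k(1/2-\sigma-it)}e^{ikt}
  \big(1+O(t^{-1})\big)\qquad(-1\le\sigma\le\tfrac12,\ t\ge2).
\end{equation}

We use the classical bounds $\zeta(\sigma+it)\ll|t|^{1/2}$ for $\sigma\ge1/2$, $|t|\ge2$,
and $\int_T^{2T}|\zeta(1/2+it)|^2\dd t\ll T^{1+\varepsilon}$; see \cite{Titchmarsh}. We also
use the mean value theorem \cite{MV}: if $I$ is an interval and $\theta$ runs over finitely
many real numbers that are pairwise at least $\Delta$ apart, then
\begin{equation}\label{eqn:MVT}
  \int_I\Big|\sum_\theta b_\theta\, e(\theta y)\Big|^2\dd y
  \ll(|I|+\Delta^{-1})\sum_\theta|b_\theta|^2 .
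\end{equation}

\subsection{The Voronoi formula}

Let $S(m,n;c)$ be the Kloosterman sum.

\begin{lemma}[{Miller--Schmid \cite[Theorem 1.18]{MS}}]\label{lemma:Voronoi}
  Let $(a,q)=1$, and let $f\in C_c^\infty(0,\infty)$ have Mellin transform $\tilde f$.
  Then for any $\sigma\le1/2$,
  \begin{multline*}
    \sum_{n\ge1}A(1,n)e\Big(-\frac{an}q\Big)f(n)\\
    =q\sum_\pm\sum_{d\mid q}\sum_{n\ge1}\frac{A(n,d)}{nd}\,S\Big(\bar a,\pm n;\frac qd\Big)
    \frac1{2\pi i}\int_{(\sigma)}\tilde f(s)\gamma^\pm(s)\Big(\frac{nd^2}{q^3}\Big)^s\dd s .
  \end{multline*}
  The functions $\gamma^\pm$ depend only on $\Phi$. In $\Re s\le1/2$ they are holomorphic
  and of polynomial growth in vertical strips.
\end{lemma}

The $\gamma^\pm$ are linear combinations of $\gamma$ and its twist by the sign character.
The theorem in \cite{MS} allows any archimedean type, so it covers $\Sym^2\phi$ for
holomorphic $\phi$.

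\subsection{A complete exponential sum}

Weil's bound \cite[Corollary 11.12]{IK} states that
$|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$. The next lemma is a weak form of a correlation
estimate of Holowinsky--Nelson \cite{HN}. We derive it from Weil's bound by changes of
variable.

\begin{lemma}\label{lemma:C}
  Let $c_1,c_2\ge1$, $c=(c_1,c_2)$, $\ell=[c_1,c_2]$ and $(u_j,c_j)=1$. For
  $h\in\mathbb Z$ put
  \[
    \mathfrak C(h):=\sum_{x_1/c_1-x_2/c_2\equiv h/\ell\ (\mathrm{mod}\ 1)}
    e\Big(\frac{u_1\bar x_1}{c_1}-\frac{u_2\bar x_2}{c_2}\Big),
  \]
  where $x_j$ runs over the units modulo $c_j$. Then
  $\mathfrak C(h)\ll c^{1/2+\varepsilon}(h,c)^{1/2}$.
\end{lemma}

\begin{proof}
  We may suppose that the sum has a term $(\xi_1,\xi_2)$. Write $c_j=cr_j$ and
  $\rho_j=r_j\bar\xi_j$. The terms are given by $x_j=\xi_j+r_jt\equiv\xi_j(1+\rho_jt)$, where
  $t$ runs modulo $c$ with both $1+\rho_jt$ prime to $c$. We have
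  \[
    \frac{\bar x_j}{c_j}\equiv\frac{\bar\xi_j}{c_j}-\frac{\bar\xi_j^{\,2}z_j}{c}\pmod 1,
    \qquad z_j:=t(1+\rho_jt)^{-1}\bmod c .
  \]
  Take $z=z_1$ as the variable. It runs over the residues for which $1-\rho_1z$ and
  $1+(\rho_2-\rho_1)z$ are prime to $c$, and $z_2=z(1+(\rho_2-\rho_1)z)^{-1}$. Modulo $c$,
  the number $\rho_2-\rho_1\equiv h\bar\xi_1\bar\xi_2$ is a unit times $g:=(h,c)$. Rescaling
  $z$ by this unit, we obtain
  \[
    |\mathfrak C(h)|=\bigg|\sum_{\substack{z\bmod c\\(1-\rho z,c)=(1+gz,c)=1}}
    e\Big(\frac{uz+vz\,\overline{(1+gz)}}{c}\Big)\bigg|
  \]
  for some integers $\rho,u,v$ with $(v,c)=1$. The condition $(1-\rho z,c)=1$ is detected by
  $\sum_{k\mid c}\frac{\mu(k)}k\sum_{b\bmod k}e(b(1-\rho z)/k)$. So we may drop it, at the
  cost of changing $u$ and losing a factor $\tau(c)$. Then $y=1+gz$ runs over the units
  modulo $gc$ with $y\equiv1\pmod g$, and $gz\bar y\equiv1-\bar y\pmod{gc}$. Up to a factor
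  of modulus $1$, the remaining sum is therefore
  \[
    \sum_{y}e\Big(\frac{uy-v\bar y}{gc}\Big)
    =\frac1g\sum_{b\bmod g}e\Big(-\frac bg\Big)S(u+bc,-v;gc).
  \]
  Since $(v,gc)=1$, Weil's bound finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:1+3}}\label{sec:proof}

The theorem is a consequence of the following estimate.

\begin{proposition}\label{prop:I}
  Let $x\ge1$, $T\ge2$, and let $I\subset[T,2T]$ be an interval. Then
  \[
    \mathcal I:=\int_I\zeta(1/2+it)L(1/2+it,\Phi)x^{it}\dd t
    \ll T^{29/24+\varepsilon}+T^{29/12+\varepsilon}x^{-1/2}.
  \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:1+3}, given Proposition \ref{prop:I}]
  Let $E(X)$ be the error term in the theorem. Put $T_0=X^{12/29}$ and
  $\Psi(z)=\int_0^1\psi(u)e^{uz}\dd u$. By Mellin inversion and a contour shift past $s=1$,
  \[
    E_\pm:=\int_0^1\psi(u)E(Xe^{\pm u/T_0})\dd u
    =\frac1{2\pi i}\int_{(1/2)}\zeta(s)L(s,\Phi)X^s\,\Psi\Big(\pm\frac s{T_0}\Big)\frac{\dd s}s .
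  \]
  The part with $|t|>T_0X^\varepsilon$ is negligible, as $\Psi$ decays rapidly in vertical
  strips. The part with $|t|\le2$ is $O(X^{1/2})$. In the rest we insert the definition of
  $\Psi$, split dyadically, and remove $1/s$ by partial integration. Proposition
  \ref{prop:I} with $x=Xe^{\pm u/T_0}$ (conjugated and applied to $\tilde\Phi$ when $t<0$)
  yields
  \[
    E_\pm\ll X^\varepsilon\big(X^{1/2}T_0^{5/24}+T_0^{17/12}\big)\ll X^{17/29+\varepsilon}.
  \]
  If $\Phi=\Sym^2\phi$, then $\lambda_{1\boxplus\Phi}(n)\ge0$ by \eqref{eqn:factor}, so that
  \[
    E_--O(X/T_0)\le E(X)\le E_++O(X/T_0).
  \]
  If $A(1,n)\ll n^{o(1)}$, then $E(X)=E_++O(X^{1+\varepsilon}/T_0)$. As $X/T_0=X^{17/29}$,
  the theorem follows in both cases.
\end{proof}

\subsection{The integral first moment}

We now reduce Proposition \ref{prop:I} to a statement about additive twists. We may assume
that $T$ is large. Let $s=1/2+it$ with $t\in[T,2T]$, and put $N_t=(t/2\pi)^{3/2}$. Cauchy's
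theorem and the functional equation give
\[
  L(s,\Phi)=\frac1{2\pi i}\int_{(2/3)}\Big(L(s+z,\Phi)N_t^z
  +\gamma(s-z)L(1-s+z,\tilde\Phi)N_t^{-z}\Big)e^{z^2}\frac{\dd z}z .
\]
The range $|z|>t^{1/2}$ is negligible. For $|z|\le t^{1/2}$ we have
$\gamma(s-z)=\gamma(s)N_t^{2z}(1+O(|z|^2/t))$ by \eqref{eqn:Stirling}. Hence
\[
  L(s,\Phi)=\sum_{n\ge1}\Big(\frac{A(1,n)}{n^s}
  +\gamma(s)\frac{\overline{A(1,n)}}{n^{1-s}}\Big)\omega\Big(\frac n{N_t}\Big)+O(1),
\]
where $\omega(y)=\frac1{2\pi i}\int_{(2/3)}y^{-z}e^{z^2}\frac{\dd z}z$ is real and
$y^j\omega^{(j)}(y)\ll_{j,B}(1+y)^{-B}$ for all $j,B\ge0$.

A dyadic partition of unity produces weights $W(n/N,t)$, where
$W(y,t)=w_0(y)\omega(Ny/N_t)$ with a fixed real admissible $w_0$. We write
$W(y,t)=W(y,T)+\int_T^t\partial_vW(y,v)\dd v$ and note that $W(\cdot,T)$ and
$T\partial_vW(\cdot,v)$ are admissible. It is therefore enough to prove the bound of
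Proposition \ref{prop:I} for
\[
  \mathcal I_2:=\int_I\zeta(s)D(t)x^{it}\dd t\quad\text{and}\quad
  \mathcal I_3:=\int_I\zeta(s)\gamma(s)\overline{D(t)}x^{it}\dd t,
\]
where $I\subset[T,2T]$ is again an arbitrary interval and
\[
  D(t):=\sum_{n\ge1}\frac{A(1,n)}{n^s}w\Big(\frac nN\Big),
  \qquad w\text{ admissible},\quad 1\le N\le T^{3/2+\varepsilon}.
\]
If $N\le T^{4/3}$, then Cauchy's inequality, \eqref{eqn:MVT} and \eqref{eqn:RS3} give
$\mathcal I_k\ll T^{7/6+\varepsilon}$, which suffices. For larger $N$ we set
\[
  \mathscr S(\alpha):=\sum_{n\ge1}A(1,n)w\Big(\frac nN\Big)e(-n\alpha),\qquad
  \eta:=\frac TN,\qquad \mathfrak m:=\Big[\frac\eta{40},\eta\Big],
\]
and use the following large value estimate, which is proved in \S\ref{subsec:twists}.

\begin{proposition}\label{prop:large}
  Let $T^{4/3}\le N\le T^{19/12}$ and $1\le V\le T^{1/12}$. Then the set
  \[
    \Omega(V):=\{\alpha\in\mathfrak m:\ |\mathscr S(\alpha)|>VN^{3/4}T^{-1/6}\}
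  \]
  has measure $O(T^\varepsilon\eta V^{-2})$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:I}, given Proposition \ref{prop:large}]
  Euler's integral gives
  \[
    \chi(s)\int_0^\infty e(-n\alpha)\alpha^{s-1}\dd\alpha
    =\chi(s)\Gamma(s)(2\pi in)^{-s}=n^{-s}\big(1+O(e^{-\pi t})\big).
  \]
  For $N/2\le n\le2N$, the phase $t\log\alpha-2\pi n\alpha$ is stationary only at
  $\alpha=t/(2\pi n)\in[\eta/(4\pi),2\eta/\pi]$. Fix a smooth $U$ that is supported in
  $[1/40,1]$ and equals $1$ on $[1/20,3/4]$. Where $U(\alpha/\eta)\ne1$, the derivative of
  the phase has size $\gg N+T/\alpha$. Repeated integration by parts on dyadic ranges thus
  gives
  \[
    D(t)=\chi(s)\int_{\mathfrak m}U(\alpha/\eta)\mathscr S(\alpha)\alpha^{s-1}\dd\alpha
    +O(T^{-10}).
  \]
  Substituting this and $\zeta(s)=\chi(s)\zeta(1-s)$, we find that
  \begin{equation}\label{eqn:pairing}
    \mathcal I_k\ll1+\int_{\mathfrak m}|\mathscr S(\alpha)G_k(y_k)|\frac{\dd\alpha}{\sqrt\alpha},
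    \qquad G_k(y):=\int_I\gamma_k(s)\zeta(1-s)y^{s-1/2}\dd t,
  \end{equation}
  where $y_2=x\alpha$ and $y_3=x/\alpha$.

  We need two bounds for $G_k$. First, by Plancherel's theorem,
  \begin{equation}\label{eqn:G2}
    \int_{\mathfrak m}|G_k(y_k)|^2\frac{\dd\alpha}\alpha
    \le2\pi\int_I|\zeta(s)|^2\dd t\ll T^{1+\varepsilon}.
  \end{equation}
  Second, $G_k(y)\ll T^{1/2}(1+T^k/y)^{1/2+\varepsilon}$. To see this, move the segment of
  integration to $\Re s=-\varepsilon$. The horizontal sides satisfy the bound, by
  \eqref{eqn:Stirling} and $\zeta(1-s)\ll T^{1/2}$. On the new segment, insert
  \eqref{eqn:Stirling} and the absolutely convergent series for $\zeta(1-s)$. Each term has a
  monotonic amplitude of size $(T^k/y)^{1/2+\varepsilon}$ and a phase with second derivative
  $-k/t$, so the second derivative test \cite[Lemma 4.4]{Titchmarsh} and partial integration
  give the claim. For $\alpha\in\mathfrak m$ we have $T^2/y_2\asymp TN/x$ and
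  $T^3/y_3\asymp T^4/(xN)$. Since $N^2\le T^{3+2\varepsilon}$, it follows that
  \begin{equation}\label{eqn:Gsup}
    |G_k(y_k)|^2\ll T^{1+\varepsilon}\Big(1+\frac{T^4}{xN}\Big)\qquad(\alpha\in\mathfrak m).
  \end{equation}

  Now let $\mathcal E=\Omega(T^{1/12})$. By Proposition \ref{prop:large} we have
  $|\mathcal E|\ll\eta T^{-1/6+\varepsilon}$ and
  \[
    \int_{\mathfrak m\setminus\mathcal E}|\mathscr S(\alpha)|^2\dd\alpha
    \le\frac{N^{3/2}}{T^{1/3}}\Big(\eta+2\int_1^{T^{1/12}}V|\Omega(V)|\dd V\Big)
    \ll T^{2/3+\varepsilon}N^{1/2}.
  \]
  On $\mathcal E$ we only use Parseval's bound
  $\int_0^1|\mathscr S|^2\ll N^{1+\varepsilon}$. Apply Cauchy's inequality in
  \eqref{eqn:pairing}, with \eqref{eqn:G2} on $\mathfrak m\setminus\mathcal E$ and
  \eqref{eqn:Gsup} on $\mathcal E$. The result is
  \[
    |\mathcal I_k|^2\ll T^{5/3+\varepsilon}N^{1/2}
    +NT^{5/6+\varepsilon}\Big(1+\frac{T^4}{xN}\Big)
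    \ll T^{29/12+\varepsilon}+T^{29/6+\varepsilon}x^{-1}. \qedhere
  \]
\end{proof}

\subsection{Estimates of additive twists}\label{subsec:twists}

It remains to prove Proposition \ref{prop:large}.

\subsubsection{Denominators with a large common factor}

The next lemma is the source of the saving. For $R=1$ it is essentially the estimate behind
Miller's bound \cite{Miller} for additive twists.

\begin{lemma}\label{lemma:cluster}
  Let $a_1/q_1,\dots,a_R/q_R$ be reduced fractions, distinct modulo $1$, with
  $q_j\le Q\le N$ and $[q_i,q_j]\le C$ for all $i,j$. If $|\alpha_j-a_j/q_j|\le1/N$ for each
  $j$, then
  \[
    \sum_{j\le R}|\mathscr S(\alpha_j)|^2\ll N^\varepsilon\big(Q^3+RNC^{1/2}\big).
  \]
\end{lemma}

\begin{proof}
  Apply Lemma \ref{lemma:Voronoi} with $f(y)=w(y/N)e(-(\alpha_j-a_j/q_j)y)$. The function
  $y\mapsto f(Ny)$ is admissible, so $\tilde f(s)\ll_{\sigma,B}N^\sigma(1+|s|)^{-B}$ on
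  $\Re s=\sigma$, for every $B$. Taking $\sigma$ large and negative, we see that the terms
  with $nd^2>M:=Q^3N^{\varepsilon-1}$ are negligible. In the other terms we take
  $\sigma=1/2$. By Cauchy's inequality,
  \begin{equation}\label{eqn:dual}
    |\mathscr S(\alpha_j)|^2\ll1+N^{1+\varepsilon}\sum_\pm\sum_{d\mid q_j}\int_{\mathbb R}
    \Big|\sum_{n\le M/d^2}\frac{A(n,d)}{n^{1/2-it}}K_{j,d}(\pm n)\Big|^2\frac{\dd t}{1+t^2},
  \end{equation}
  where $K_{j,d}(n)=q_j^{-1/2}S(\bar a_j,n;q_j/d)$.

  Fix $d$, and let $i,j$ run over the indices with $d\mid q_i$ and $d\mid q_j$. We claim
  that for all $Y>0$ and $z_j\in\mathbb C$,
  \begin{equation}\label{eqn:sieve}
    \sum_{n\in\mathbb Z}e^{-\pi(n/Y)^2}\Big|\sum_jz_jK_{j,d}(n)\Big|^2
    \ll\Big(Y+N^\varepsilon\frac{RC^{1/2}}d\Big)\sum_j|z_j|^2 .
  \end{equation}
  Open the square and the Kloosterman sums. By Poisson summation in $n$, the left side equals
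  \[
    \sum_{i,j}\frac{z_i\overline{z_j}}{\sqrt{q_iq_j}}\;
    Y\sum_{h\in\mathbb Z}e^{-\pi(Yh/\ell)^2}\mathfrak C(h),
  \]
  with $c,\ell,\mathfrak C$ as in Lemma \ref{lemma:C} for the moduli $q_i/d$, $q_j/d$ and the
  units $\bar a_i$, $\bar a_j$. The sum $\mathfrak C(0)$ is empty unless $q_i=q_j$. So $h=0$
  contributes
  \[
    Y\sum_q\frac1q\sum_{\substack{b\bmod q/d\\(b,q/d)=1}}
    \Big|\sum_{j:\,q_j=q}z_je\Big(\frac{\bar a_jdb}q\Big)\Big|^2\le Y\sum_j|z_j|^2,
  \]
  as one sees by extending $db$ to all residues modulo $q$. For $h\ne0$ we use Lemma
  \ref{lemma:C} and
  \[
    Y\sum_{h\ne0}e^{-\pi(Yh/\ell)^2}(h,c)
    \le\sum_{g\mid c}gY\sum_{h\ne0}e^{-\pi(Ygh/\ell)^2}\le\tau(c)\ell .
  \]
  Since $q_iq_j=d^2c\ell$ and $\ell\le C$, each pair $(i,j)$ contributes
  $O(|z_iz_j|N^\varepsilon C^{1/2}/d)$. This proves \eqref{eqn:sieve}.

  Finally, sum \eqref{eqn:dual} over $j$. For each $d$ apply the duality principle
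  \cite[\S7.1]{IK} to \eqref{eqn:sieve} with $Y=M/d^2$. This gives
  \[
    \sum_{j\le R}|\mathscr S(\alpha_j)|^2
    \ll R+N^{1+\varepsilon}\big(M+RC^{1/2}\big)\sum_{nd^2\le M}\frac{|A(n,d)|^2}{nd},
  \]
  and the lemma follows from \eqref{eqn:RS3}.
\end{proof}

\subsubsection{Covering the interval}

With $N$ and $V$ as in Proposition \ref{prop:large}, put
\[
  P=T^{2/3}V^{-1},\qquad J=V^2N^{1/2}T^{-2/3},\qquad H=T/P .
\]
The assumptions on $N$ and $V$ ensure that $J\ge1$, $\eta P\ge1$ and $\eta J^2\le1$. Let
$\mathcal B$ be the set of rationals in $(\eta P,2\eta P]$ with denominator at most $J$, so
that $\#\mathcal B\asymp\eta PJ^2$. For $\alpha\in\mathfrak m$ define
\[
  \nu(\alpha):=\sum_{\beta\in\mathcal B}\sum_{m\in\mathbb Z}
  \psi\Big(H\Big(m-\frac\beta\alpha\Big)\Big),
  \qquad \nu_0:=\frac{\#\mathcal B}H\asymp V^2 .
\]
Every nonzero term of $\nu(\alpha)$ satisfies
\begin{equation}\label{eqn:close}
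  P<m\le81P\qquad\text{and}\qquad\Big|\alpha-\frac\beta m\Big|\le\frac{\eta}{HP}=\frac1N .
\end{equation}

\begin{lemma}\label{lemma:cover}
  We have $\int_{\mathfrak m}|\nu(\alpha)-\nu_0|^2\dd\alpha\ll T^\varepsilon\eta\nu_0$.
\end{lemma}

\begin{proof}
  By Poisson summation in $m$,
  \[
    \nu(\alpha)-\nu_0=\frac1H\sum_{\beta\in\mathcal B}\ \sum_{0<|k|\le HT^\varepsilon}
    \hat\psi\Big(\frac kH\Big)e\Big(-\frac{k\beta}\alpha\Big)+O(T^{-10}).
  \]
  The numbers $k\beta$ have denominators at most $J$, so distinct ones are at least $J^{-2}$
  apart. Write $\beta_j=a_j/r_j$ in lowest terms. Then $k_1\beta_1=k_2\beta_2$ means
  $k_1a_1r_2=k_2a_2r_1$. Choosing $k_1,a_1,r_2$ first and using the divisor bound, we see
  that this equation has $O(T^\varepsilon H\cdot\eta PJ\cdot J)=O(T^\varepsilon H^2\nu_0)$
  solutions. Now \eqref{eqn:MVT}, in the variable $y=1/\alpha\in[1/\eta,40/\eta]$, bounds the
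  integral by $T^\varepsilon\eta^2(\eta^{-1}+J^2)\nu_0\ll T^\varepsilon\eta\nu_0$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:large}}

For $P<m\le81P$, let $R_m$ be the number of $\beta\in\mathcal B$ for which $\beta/m$ lies
within $1/N$ of a point of $\Omega(V)$, and choose one such point for each $\beta$. For
fixed $m$ these fractions are distinct elements of $(0,2\eta]\subset(0,1)$. The denominator
of each divides $mr$ for some $r\le J$. So Lemma \ref{lemma:cluster} applies with
$Q=81PJ=81VN^{1/2}$ and $C=81PJ^2$, and gives
\[
  R_mV^2N^{3/2}T^{-1/3}\ll T^\varepsilon\big(V^3N^{3/2}+R_mV^{3/2}N^{3/2}T^{-1/3}\big).
\]
The proposition is trivial if $V\le T^{3\varepsilon}$. Otherwise the last term is absorbed
by the left side, and $R_m\ll VT^{1/3+\varepsilon}$. By \eqref{eqn:close},
\[
  \int_{\Omega(V)}\nu(\alpha)\dd\alpha\ll\frac1N\sum_{P<m\le81P}R_m
  \ll\frac{PVT^{1/3+\varepsilon}}N=T^\varepsilon\eta .
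\]
Thus the part of $\Omega(V)$ where $\nu\ge\nu_0/2$ has measure $O(T^\varepsilon\eta/\nu_0)$.
By Lemma \ref{lemma:cover}, so does the part where $\nu<\nu_0/2$. Since $\nu_0\asymp V^2$,
this proves Proposition \ref{prop:large}, and with it Theorems \ref{thm:RS} and
\ref{thm:1+3}. \qed

\end{document}
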